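\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Unsolvable conjugacy in automaton groups]
{A direct proof that the conjugacy problem\\ in automaton groups is unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}uni\'c and Ventura constructed, for each $d\ge 6$, a finitely presented
automaton group $\Z^d\rtimes F_k$ with unsolvable conjugacy problem. Their
proof rests on the Novikov--Boone theorem and Mihailova's construction. We give
a short proof that uses neither. It starts from the halting problem, and its
main step is a count of letters in a free group of rank two. It works for every
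$d\ge 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite alphabet. An \emph{automaton} is a finite set $\mathcal A$
of length-preserving permutations of $X^*$ such that, for all
$\alpha\in\mathcal A$ and $x\in X$, there are $y\in X$ and $\beta\in\mathcal A$
with $\alpha(xu)=y\beta(u)$ for all $u\in X^*$. The group generated by
$\mathcal A$ is an \emph{automaton group}.

\begin{theorem}
For every $d\ge4$ there is a finitely generated free subgroup
$\Gamma\le\GL_d(\Z)$ such that $\Z^d\rtimes\Gamma$ is a finitely presented
automaton group with unsolvable conjugacy problem.
\end{theorem}

\subsection*{What was known}
Answering a question from \cite{GNS}, \v{S}uni\'c and Ventura showed that
automaton groups with unsolvable conjugacy problem exist, and proved the
statement above for $d\ge6$ \cite[Theorems 1.1 and 1.6]{SV}. Their examples for
$d=4,5$ have $\Gamma$ not finitely presented. Their proof, the simplest I know
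in the literature, carries the halting problem through four constructions:
\begin{enumerate}
\item a finitely presented group with unsolvable word problem (Novikov--Boone);
\item a subgroup of $F_2\times F_2$ with unsolvable membership problem
      (Mihailova \cite{Mih});
\item a subgroup of $\GL_4(\Z)$ with unsolvable orbit problem
      (Bogopolski, Martino and Ventura \cite[Proposition 7.5]{BMV});
\item a modification that makes this subgroup free, at the cost of two
      dimensions.
\end{enumerate}
It then realizes $\Z^d\rtimes\Gamma$ by an automaton, following Brunner and
Sidki \cite{BS}. Most of the difficulty lies in the first construction. Even its
streamlined version \cite{AC} needs a tower of HNN extensions and Britton's
lemma.

\subsection*{What is new}
All four constructions are removed. We write down $\Gamma$ directly from an
undecidable Collatz-type map. It is free automatically, being a copy of a
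finite-index subgroup of $F_2$. The usual obstacle to simulating a machine in a
group is that inverses may create false computations. Here this is excluded by
one short induction, Lemma~\ref{merge}. As far as I know, the cases $d=4,5$ of
the Theorem are also new.

Only three classical facts are quoted: the halting problem for a suitable
two-counter machine is unsolvable \cite[Chapter 14]{Min}; a finite-index
subgroup of $F_2$ is free of finite rank; and the matrices
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
t=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
freely generate a free group \cite{San}. We call this group $F$.

\subsection*{Sources of ideas}
Lemma~\ref{collatz} is essentially due to Conway \cite{Con}. Kazachkov
\cite{Kaz} recently used the same coding for the membership problem in
right-angled Artin groups. The action \eqref{action}, in which a free group
element serves as a queue with a marker letter, appears in Carvalho's proof that
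the Post correspondence problem for free groups is undecidable \cite{Car}.
Lemma~\ref{merge} is a counterpart of his analysis of closed paths
\cite[\S3]{Car}. Carvalho simulates cyclic tag systems, and deduces that the
stabilizer problem is undecidable when a free subgroup of $\mathrm{SL}_4(\Z)$ is
part of the input. We need instead the orbits of one fixed group. The automaton
at the end of Section~\ref{group} is that of \cite{BS,SV}, and I claim no
novelty for it. Everything we use from these sources is proved below.

\section{An undecidable Collatz map}

\begin{lemma}\label{collatz}
There are integers $m\ge2$ and $p_r,q_r$ $(0\le r<m)$ such that the map
\[
f\colon\Z\to\Z,\qquad f(km+r)=kp_r+q_r\qquad(k\in\Z,\ 0\le r<m)
\]
fixes $0$, and the set $D=\{n\in\Z: f^i(n)=0\text{ for some }i\ge0\}$ is not
recursive.
\end{lemma}

\begin{proof}
A two-counter machine has counters $x,y\ge0$ and instructions numbered
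$0,\dots,N-1$. Instruction $0$ is ``halt''. Every other instruction concerns one
counter, and is either an increment, ``add $1$ and go to $i$'', or a test, ``if
positive, subtract $1$ and go to $i$; otherwise go to $j$''. Fix a machine for
which it is undecidable whether it halts when started at a given instruction
$\ell$ with given counters $x,y$.

Let $\pi$ be $2$ or $3$ according as instruction $\ell$ concerns $x$ or $y$. For
$0\le\ell<N$ and $z\in\Z$ put
\[
f(\ell+Nz)=
\begin{cases}
0&\text{if }\ell=0,\\
i+N\pi z&\text{if $\ell$ is an increment},\\
i+Nz/\pi&\text{if $\ell$ is a test and }\pi\mid z,\\
j+Nz&\text{if $\ell$ is a test and }\pi\nmid z.
\end{cases}
\]
On each residue class modulo $m=6N$ this is a single integer-valued affine
formula, so $f$ has the required form. Encode $(\ell,x,y)$ by the positive
integer $\ell+N2^x3^y$. On these codes $f$ performs one step of the machine if
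$\ell\neq0$, and returns $0$ if $\ell=0$. So a code lies in $D$ exactly when the
machine halts from it.
\end{proof}

\section{Running the map in a free group}

Consider the graph with vertex set
$S=\{0,\dots,m-1\}\sqcup\{\bar0,\dots,\overline{m-1}\}$ and the following edges,
labelled $\text{input}\mid\text{output}$:
\begin{gather*}
r\xrightarrow{\ a\,\mid\,1\ }r+1\quad(0\le r<m-1),\qquad\quad
m-1\xrightarrow{\ a\,\mid\,a\ }0,\\[4pt]
r\xrightarrow{\ t\,\mid\,t\ }\bar r,\qquad
\bar r\xrightarrow{\ a\,\mid\,a^{p_r}\ }\bar r,\qquad
\bar r\xrightarrow{\ t\,\mid\,a^{q_r-r}t\ }r\qquad(0\le r<m).
\end{gather*}
The cycle in the first line will divide by $m$, and the loop at $\bar r$ will
multiply by $p_r$.

Crossing an edge backwards inverts both labels. Each of the inputs $a,t$
permutes $S$, so every word $h$ in $a^{\pm1},t^{\pm1}$ is the input of a unique
path from a given vertex $s$. Let $sh$ be its endpoint and $\varphi_s(h)\in F$
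the product of its outputs. Backtracking changes neither, so both depend only on
$s$ and the element $h\in F$. Clearly
$\varphi_s(gh)=\varphi_s(g)\varphi_{sg}(h)$. Hence $F$ acts on $S\times F$ on
the right by
\begin{equation}\label{action}
(s,w)\cdot h=\bigl(sh,\ h^{-1}w\,\varphi_s(h)\bigr).
\end{equation}

A \emph{configuration} is a pair $c=(s,w)$ with $w=a^jt$ for some $j\in\Z$. Its
\emph{successor} is
\[
Tc=c\cdot w=(sw,\varphi_s(w)).
\]
This is again a configuration. Indeed, following the edges gives
\begin{align}
T(e,\,a^jt)&=(\bar r,\,a^kt),
  \qquad\text{where }e+j=km+r,\label{divide}\\
T(\bar r,\,a^kt)&=(r,\,a^{f(km+r)-r}\,t),\label{multiply}
\end{align}
for $0\le e,r<m$ and $j,k\in\Z$. In \eqref{divide}, $k$ is the signed number of
times that the path $a^j$ from $e$ crosses the edge $m-1\to0$.

\begin{lemma}\label{merge}
If two configurations $c,c'$ lie in the same $F$-orbit, then $T^kc=T^lc'$ for
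some $k,l\ge0$.
\end{lemma}

\begin{proof}
Let $|h|$ be the number of letters $t^{\pm1}$ in the reduced word for $h\in F$.
Every edge has as many letters $t$ in its output as in its input, so
$|\varphi_s(h)|\le|h|$.

Write $c=(s,w)$ and $c'=(s',w')=c\cdot h$, with $w=a^it$ and $w'=a^jt$. We use
induction on $|h|$. Let $g$ be the reduced word for $a^{-i}ha^j$, so that
$|g|=|h|$. By \eqref{action},
\[
\varphi_s(h)=w^{-1}hw'=t^{-1}g\,t .
\]
The word $t^{-1}gt$ has $|h|+2$ letters $t^{\pm1}$, so it cannot be reduced.
This leaves three possibilities.
\begin{itemize}
\item $g$ is empty. Then $w=hw'$, so $Tc=c\cdot hw'=Tc'$.
\item $g$ begins with $t$. Then $w^{-1}h$ carries $Tc$ to $c'$, and
      $|w^{-1}h|=|h|-1$.
\item $g$ ends with $t^{-1}$. Then $hw'$ carries $c$ to $Tc'$, and
      $|hw'|=|h|-1$.
\end{itemize}
In the first case we are done. In the other two the induction hypothesis
applies.
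\end{proof}

\begin{lemma}\label{orbit}
Put $c_n=(0,a^nt)$. Then $c_n$ lies in the $F$-orbit of $c_0$ if and only if
$n\in D$.
\end{lemma}

\begin{proof}
Let $r$ be the remainder of $n$ modulo $m$. By \eqref{divide} and
\eqref{multiply},
\[
T^2c_n=(r,\,a^{f(n)-r}t)=c_{f(n)}\cdot a^r .
\]
So $c_n$ and $c_{f(n)}$ always lie in the same orbit, which proves ``if''.

For the converse, give $(e,a^jt)$ the \emph{value} $e+j$, and $(\bar r,a^kt)$
the value $km+r$. Step \eqref{divide} preserves the value, and step
\eqref{multiply} applies $f$ to it. Since $f(0)=0$, we have $f^{-1}(D)=D$. Hence
$c$ has value in $D$ exactly when $Tc$ does. By Lemma~\ref{merge}, every
configuration in the orbit of $c_0$ has value in $D$. The value of $c_n$ is $n$.
\end{proof}

\section{Proof of the Theorem}\label{group}

\subsection*{The group}
Let $H\le F$ be the stabilizer of the vertex $0$. It has finite index, so it is
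free of finite rank, and $\varphi=\varphi_0|_H\colon H\to F$ is a homomorphism.
Identify $\Z^4$ with the additive group of $2\times2$ integer matrices, and
define a homomorphism
\[
\rho\colon H\to\GL_4(\Z),\qquad \rho(h)(W)=h\,W\,\varphi(h)^{-1}.
\]
If $\rho(h)$ is the identity, then $W=I$ gives $\varphi(h)=h$. So $h$ commutes
with $a$ and $t$, whence $h=1$. Thus $\Gamma=\rho(H)$ is free of finite rank.

Let $\Gamma$ act on $\Z^d=\Z^4\oplus\Z^{d-4}$, trivially on the second summand.
Let $G=\Z^d\rtimes\Gamma$ be the group of affine maps
\[
\alpha_{M,v}(u)=Mu+v\qquad(M\in\Gamma,\ v\in\Z^d).
\]
As a semidirect product of finitely presented groups, $G$ is finitely presented.

\subsection*{Its conjugacy problem is unsolvable}
Let $\tau_n\in G$ be the translation by
$a^nt=\left(\begin{smallmatrix}1+4n&2n\\2&1\end{smallmatrix}\right)\in\Z^4$. A
word for $\tau_n$ in the unit translations is computable from $n$. Conjugation
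by $\alpha_{M,v}$ turns translation by $u$ into translation by $Mu$. Therefore,
by \eqref{action} and Lemma~\ref{orbit},
\begin{align*}
\tau_n\text{ is conjugate to }\tau_0\text{ in }G
&\iff a^nt=h\,t\,\varphi(h)^{-1}\text{ for some }h\in H\\
&\iff c_n\cdot h=c_0\text{ for some }h\in F\\
&\iff n\in D.
\end{align*}
By Lemma~\ref{collatz}, no algorithm decides this.

\subsection*{It is an automaton group}
Let $X=\{0,1\}^d$. Identify the word $x_0\cdots x_{k-1}\in X^k$ with
$\sum_i2^ix_i\in\Z^d/2^k\Z^d$. Then $G$ acts on $X^*$ by length-preserving
permutations. The action is faithful, because integer vectors that are congruent
modulo every $2^k$ are equal.

Choose a finite generating set $\mathcal M$ of $\Gamma$ containing the identity.
Let $C\ge1$ be the largest sum of absolute values in a row of a matrix in
$\mathcal M$. The finite set
\[
\mathcal A=\{\alpha_{M,v}: M\in\mathcal M,\ v\in\Z^d,\ \|v\|_\infty\le C\}
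\]
contains $\mathcal M$ and the unit translations, so it generates $G$. Given
$\alpha_{M,v}\in\mathcal A$ and $x\in X$, write $Mx+v=y+2v'$ with $y\in X$ and
$v'\in\Z^d$. The entries of $Mx+v$ lie in $[-2C,2C]$, so those of $v'$ lie in
$[-C,C]$. Thus $\alpha_{M,v'}\in\mathcal A$, and
\[
\alpha_{M,v}(x+2u)=y+2\,\alpha_{M,v'}(u).
\]
On words this says $\alpha_{M,v}(xu)=y\,\alpha_{M,v'}(u)$. So $\mathcal A$ is an
automaton, and the Theorem is proved.\qed

\begin{remark}
As a side result, \cite[Proposition 1.5(b)]{SV} gives, for $d\ge5$, a finitely
generated free subgroup of $\Aut(F_d)$ that is \emph{orbit undecidable}: one
cannot decide, given $u,v\in F_d$, whether some member of it sends $u$ to a
conjugate of $v$. Our construction gives this for $d\ge3$. Take a basis
$a,t,z,\dots$ of $F_d$, and embed $H$ in $\Aut(F_d)$ by letting $h$ send $z$ to
$h^{-1}z\varphi(h)$ and fix the other basis elements. Then $h$ sends $z^{-1}t$
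to a conjugate of $z^{-1}ht\varphi(h)^{-1}$. For $w,w'\in F$, the cyclically
reduced words $z^{-1}w$ and $z^{-1}w'$ are conjugate only if $w=w'$. So some
$h\in H$ sends $z^{-1}t$ to a conjugate of $z^{-1}a^nt$ if and only if $n\in D$.
\end{remark}

\end{document}
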